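\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dto}{\Rightarrow}
\newcommand{\ds}[1]{\tilde{#1}^n}

\title{Asymptotically Optimal Service Order in Many-server Queues with General Patience-time Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order in which impatient customers should be served in the Halfin-Whitt regime, for general class-dependent patience times under hazard-rate scaling.
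The argument has two steps.
First, we show that under every non-anticipating discipline the scaled abandonment rate is bounded below by a function of the queue length, built from the convex envelopes of the cumulative hazard functions, and that an index discipline based on elapsed waiting times attains the bound.
Second, we combine this relationship with the dynamics of the servers.
Two results follow.
(i) In the multiclass $G/GI/n+GI$ queue with a common service-time distribution of finite mean, a discipline that depends only on the patience-time distributions asymptotically minimizes the number of abandonments at all times simultaneously.
(ii) In the multiclass $M/M/n+GI$ queue with class-dependent service rates and linear costs, the optimal long-run average cost converges to the value of a diffusion control problem, and a nonpreemptive index discipline attains it.
The hazard rates must be bounded and have limits at infinity, but need not be monotone.
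For linear costs, (ii) answers questions of Arapostathis, Biswas and Pang on nonpreemptive scheduling and on non-exponential patience times.
\end{abstract}

\section{Introduction}

Callers hang up, patients leave emergency rooms unseen, and requests to a data center time out.
Each time a server becomes free in such a system, someone must be chosen from the queue, and the choice affects how many customers are lost.
With exponential patience times, only the class of the chosen customer matters.
With other distributions, the time a customer has already waited is informative about the risk of losing that customer, so the order of service within a class is also a control.
This paper finds the optimal order for a large system at critical load.

Earlier work falls into two streams.
The first studies diffusion control problems in which the decision is the class to be served.
For exponential patience times, \cite{HZ04} and \cite{AMR04} treated discounted costs in the Halfin-Whitt regime, and the latter proved asymptotic optimality.
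\cite{ABP15} did so for long-run average costs and preemptive policies.
Their paper closes by asking for the corresponding results for nonpreemptive policies, and for non-exponential patience and service times.
For general patience times, \cite{KW13} and \cite{KRW18} proposed policies for single-server and many-server queues, respectively.
They solved approximating diffusion control problems in which each class is served first-come first-served (FCFS).
Their models use the hazard-rate scaling of \cite{RW08} and \cite{RT12}, which retains the whole patience-time distribution in the limit.

The second stream allows the decision to depend on elapsed waiting times, but works with fluid models of overloaded systems.
\cite{BR16} showed that it can pay to split identical customers into two groups that are offered different waiting times, and \cite{BRW23} extended this to several classes.
At critical load the fluid model has no queue and no abandonment, so it does not distinguish between disciplines.
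Table~\ref{tab} compares these studies.
\emph{What is the least cost, in diffusion scale, when patience times are general and every order of service is allowed, and which discipline achieves it?}
To our knowledge, neither a lower bound nor an asymptotically optimal discipline has been established for this problem.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
& Scale & Patience & Order within a class\\
\hline
\cite{AMR04}, \cite{ABP15} & diffusion & exponential & irrelevant\\
\cite{KW13}, \cite{KRW18} & diffusion & general & FCFS\\
\cite{BR16}, \cite{BRW23} & fluid & general & optimized\\
This paper & diffusion & general & optimized\\
\hline
\end{tabular}
\caption{Scheduling of Impatient Customers}\label{tab}
\end{table}

Our starting point is the approach of \cite{HZZ16}, who extended a result of \cite{DH10} to analyze FCFS queues.
They showed that the scaled abandonment process is asymptotically an integral functional of the queue length, whatever the servers do.
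They also showed how to verify the hypotheses: a bounded queue makes the abandonment process tight, and a continuous mapping then makes the queue tight.
We keep both steps.
Their proof of the first step passes through the virtual waiting time, which does not describe the waiting times under other disciplines.
Moreover, the queue lengths of the individual classes need not be tight under an arbitrary discipline.
We therefore replace their identity by an inequality that holds for all disciplines (Theorem~\ref{thm:lower}), and we find a discipline that makes it an identity again (Theorem~\ref{thm:index}).
Only the total queue length has to be tight.

The inequality involves convex envelopes, and it is the diffusion-scale counterpart of the splitting idea of \cite{BR16}.
Our discipline does not split the arrivals in advance.
It serves a customer at whose elapsed waiting time the envelope is steepest, and breaks ties within a class in favor of the latest arrival.
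Indices based on waiting times appear in \cite{VM95}, and indices defined through extremal slopes are familiar from the Gittins index \citep{AAR09}.
The main work here is to show that this rule keeps the ages in the queue optimally arranged while the queue length fluctuates.

We apply the approach twice.
Theorem~\ref{thm:pathwise} shows that one fixed discipline minimizes abandonment pathwise in the limit, for general arrivals and a general service-time distribution.
Theorem~\ref{thm:ergodic} solves the long-run average problem with Poisson arrivals, class-dependent exponential service times and linear costs.
Throughout, disciplines are non-idling and patience times are scaled by the hazard rate.
We do not treat unscaled non-exponential patience times, or unequal costs together with non-exponential service times.

Section~\ref{sec:model} states the two general theorems, Section~\ref{sec:apps} contains the applications, and Section~\ref{sec:proofs} proves the general theorems.
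The supporting proofs are in the Appendix.

We write $\D$ for the space of right-continuous real functions on $[0,\infty)$ with left limits, $\|x\|_t=\sup_{s\le t}|x(s)|$, and $\dto$ for convergence in distribution.
A sequence of processes is $C$-tight if it is tight in the Skorohod topology and all its limits are continuous.
Vectors carry the maximum norm, and $\one\cdot x=\sum_kx_k$.
The greatest convex minorant of a function $\varphi$ on $[0,\infty)$, which we call its convex envelope, is denoted by $\check\varphi$.

\section{Model and Asymptotic Framework}\label{sec:model}

Consider a sequence of queues indexed by $n$, each with customer classes $k=1,\dots,d$.
For class $k$, let $E^n_k(t)$ and $G^n_k(t)$ count the arrivals and the abandonments in $(0,t]$, and let $Q^n_k(t)$ be the number waiting at time $t$.
Given constants $\lambda_k>0$, put
\[
\ds E_k(t)=\frac{E^n_k(t)-n\lambda_kt}{\sqrt n},\qquad
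\ds Q_k(t)=\frac{Q^n_k(t)}{\sqrt n},\qquad
\ds G_k(t)=\frac{G^n_k(t)}{\sqrt n}.
\]
For these processes, omitting $k$ means summing over the classes. We assume that
\begin{equation}\label{eq:arr}
\{\ds E_k\}\text{ is $C$-tight for each }k.
\end{equation}
Patience times are independent of each other and of the arrivals and service times. In class $k$ they have distribution function
\begin{equation}\label{eq:pat}
F^n_k(x)=1-\exp\Big(-\int_0^xh_k(\sqrt ns)\,ds\Big),\qquad
0\le h_k\le\bar h,\qquad \lim_{w\to\infty}h_k(w)=\theta_k,
\end{equation}
where $h_k$ is measurable and $\bar h<\infty$. Write $f_k(w)=\int_0^wh_k(s)\,ds$.
The \emph{age} of a customer is $\sqrt n$ times the time since arrival.
Thus a waiting class-$k$ customer of age $w$ abandons at rate $h_k(w)$.
The same rule applies to the customers waiting at time $0$, whose ages are arbitrary.

A discipline is \emph{admissible} if it is non-idling and nonpreemptive, and if each choice depends only on the information at time $0$, the events observed since then, and an independent randomization.
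It does not observe unexpired patience times or uncompleted service times.
At any epoch, arrivals, abandonments and service completions are registered first, and customers are then selected one at a time.
A customer who finds an idle server is selected at age $0$.
All processes are right-continuous.

Let $w_i(t)$ be the age of customer $i$, and define the scaled abandonment intensity
\[
\ds A_k(t)=\frac1{\sqrt n}\sum_{i\text{ of class $k$ waiting at }t}h_k(w_i(t))\ \le\ \bar h\,\ds Q_k(t).
\]
The patience clocks are independent, and it is known just before $t$ whether a customer is waiting. Hence
\begin{equation}\label{eq:mart}
\ds M_k(t)=\ds G_k(t)-\int_0^t\ds A_k(s)\,ds
\quad\text{is a local martingale with}\quad
\langle\ds M_k\rangle(t)=\frac1{\sqrt n}\int_0^t\ds A_k(s)\,ds.
\end{equation}

A \emph{price} is a vector $z=(\alpha,\gamma)\in\R^d\times\R^d$, which charges $\alpha_k$ per unit of waiting and $\gamma_k$ per abandonment in class $k$.
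Its entries may have either sign.
Define
\begin{equation}\label{eq:Psi}
\varphi^z_k(w)=\alpha_kw+\gamma_kf_k(w),\qquad
\Psi(q,z)=\min\Big\{\sum_k\lambda_k\check\varphi^z_k(x_k):\ x_k\ge0,\ \sum_k\lambda_kx_k=q\Big\}.
\end{equation}
To interpret $\Psi$, suppose that class $k$ is served at age $x_k$.
It then has queue length $\lambda_kx_k$ and costs $\lambda_k\varphi^z_k(x_k)$ per unit time, and mixing different ages replaces $\varphi^z_k$ by its envelope.
For a price process $z^n=(\alpha^n,\gamma^n)$, the excess cost rate is
\begin{equation}\label{eq:Delta}
\Delta^n(t)=\sum_k\big[\alpha^n_k(t)\ds Q_k(t)+\gamma^n_k(t)\ds A_k(t)\big]-\Psi(\ds Q(t),z^n(t)).
\end{equation}

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:arr}--\eqref{eq:pat}, and consider any sequence of admissible disciplines.

{\rm(i)} If $\{\|\ds Q\|_T\}$ is tight for each $T$, then $\{\ds G_k\}$ is $C$-tight and $\|\ds M_k\|_T\dto0$ for each $k$ and $T$.

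{\rm(ii)} If $\{\ds Q\}$ and $\{z^n\}$ are $C$-tight, then for each $T$,
\[
\inf_{0\le s\le t\le T}\int_s^t\Delta^n(u)\,du\dto0.
\]
\end{theorem}

Let $\nu^z_k$ be the right derivative of $\check\varphi^z_k$.
The \emph{$z$-index discipline} gives a class-$k$ customer of age $w$ the index $\nu^z_k(w)$, and selects a customer of largest index.
Ties go to the smallest class label, and then to the \emph{youngest} customer.
Put $\delta_n=1/\lceil n^{1/4}\rceil$.
For a price process $z^n$ determined by the observed history, the index discipline \emph{driven by} $z^n$ uses the price $z^n(j\delta_n)$ during $[j\delta_n,(j+1)\delta_n)$, $j=0,1,\dots$.

\begin{theorem}\label{thm:index}
Assume \eqref{eq:arr}--\eqref{eq:pat}, and let the $n$th system use the index discipline driven by $z^n$.
If $\{\ds Q\}$ and $\{z^n\}$ are $C$-tight, then for each $T$,
\[
\sup_{0\le s\le t\le T}\Big|\int_s^t\Delta^n(u)\,du\Big|\dto0.
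\]
\end{theorem}

Denote by $\pi^*$ the index discipline for the constant price $\alpha_k=0$, $\gamma_k=1$, and write
\[
\psi(q)=\min\Big\{\sum_k\lambda_k\check f_k(x_k):\ x_k\ge0,\ \sum_k\lambda_kx_k=q\Big\}.
\]
Each $\check f_k$ vanishes at $0$ and has slopes in $[0,\bar h]$, so $\psi$ is nondecreasing and $\bar h$-Lipschitz.
The two theorems immediately give the following relationship.

\begin{corollary}\label{cor:rel}
Assume \eqref{eq:arr}--\eqref{eq:pat} and that $\{\ds Q\}$ is $C$-tight. Under any admissible disciplines,
\[
\inf_{0\le s\le t\le T}\Big[\ds G(t)-\ds G(s)-\int_s^t\psi(\ds Q(u))\,du\Big]\dto0.
\]
Under $\pi^*$, $\ \sup_{t\le T}\big|\ds G(t)-\int_0^t\psi(\ds Q(u))\,du\big|\dto0$.
\end{corollary}

\begin{remark}
In the original time units, the index of $\pi^*$ is the slope of the convex envelope of $-\log(1-F^n_k)$ at the elapsed waiting time.
It involves no arrival rate, service time or scaling parameter.
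For one class, $\pi^*$ is FCFS if $h$ is strictly increasing, and last-come first-served if $h$ is nonincreasing.
If $h$ equals $1$ on $[0,1)$, $4$ on $[1,2)$ and $2$ afterwards, the index is $1$ before age $1$ and $2$ from then on.
In this case $\pi^*$ serves the youngest customer of age at least $1$ whenever there is one, and otherwise the youngest of all.
\end{remark}

\section{Optimal Scheduling in the Halfin-Whitt Regime}\label{sec:apps}

From now on the $n$th system has $n$ servers, and \eqref{eq:arr}--\eqref{eq:pat} are in force.
In each application we bound the queue length, deduce its $C$-tightness, and invoke Theorems~\ref{thm:lower} and~\ref{thm:index}.

\subsection{Pathwise Optimality for $G/GI/n+GI$}

Let $I^n(t)$ be the number of idle servers and $\ds I=I^n/\sqrt n$.

\begin{assumption}\label{as:GI}
The $i$th customer to enter service after time $0$ has service time $v_i$.
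The $v_i$ are i.i.d.\ with distribution function $H$, where $H(0)=0$ and the mean is $1/\mu$ with $\mu=\sum_k\lambda_k$.
The customers initially in service have i.i.d.\ remaining service times $v^0_i$ with distribution function $H_e(t)=\mu\int_0^t(1-H(s))\,ds$.
The two sequences are independent of each other and of all other primitives.
Finally, $(\ds Q(0)-\ds I(0),\ds E)\dto(\xi,\tilde E)$.
\end{assumption}

For $u\in\D$ let $(H*u)(t)=\int_{[0,t]}u(t-s)\,dH(s)$.
The next lemma, proved in Appendix~\ref{app:map}, supplies the mapping and a comparison principle for it.

\begin{lemma}\label{lem:map}
For $x,y\in\D$, the equation $u=\min\{x,\,y+H*u\}$ has a unique solution $u\in\D$. Put $\Phi(x,y)=x-u$.

{\rm(i)} For each $T$ there is $c_T$ such that $\|\Phi(x,y)-\Phi(x',y')\|_t\le c_T(\|x-x'\|_t+\|y-y'\|_t)$ for $t\le T$.

{\rm(ii)} Let $x,y$ be continuous with $x(0)\wedge y(0)=0$. Then $\Phi(x,y)$ is continuous, and there is a unique continuous $g^*$ with
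$g^*(t)=\int_0^t\psi(\Phi(x-g^*,y)(s))\,ds$ for all $t$. It depends continuously on $(x,y)$.

{\rm(iii)} For $x,y$ as in {\rm(ii)}, let $g$ be continuous with $g(0)=0$ and
$g(t)-g(s)\ge\int_s^t\psi(\Phi(x-g,y)(r))\,dr$ for all $s\le t$. Then $g\ge g^*$.
\end{lemma}

For a counting process $\mathcal C$ with jump times $t_1\le t_2\le\cdots$, define
\[
\ds U_{\mathcal C}(t)=\frac1{\sqrt n}\sum_{i\le\mathcal C(t)}\big(1_{\{t_i+v_i>t\}}-1+H(t-t_i)\big),
\]
and write $\ds U$ when $\mathcal C(t)=\lfloor n\mu t\rfloor$.
We use Lemma~3.4 of \cite{HZZ16}, which builds on \cite{KP97} and \cite{Reed09}, in the following form.

\begin{lemma}\label{lem:noise}
Let $\mathcal C^n$ be counting processes such that $(t^n_1,\dots,t^n_i,v_1,\dots,v_{i-1})$ is independent of $(v_j)_{j\ge i}$ for each $i$.
Suppose that $\mathcal C^n(t)/n\to\mu t$ in probability, uniformly on bounded intervals.
Then $\|\ds U_{\mathcal C^n}-\ds U\|_T\dto0$ for each $T$.
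Moreover $\ds U\dto\tilde U$, a continuous centered Gaussian process with covariance $\mu\int_0^sH(s-r)(1-H(t-r))\,dr$ for $s\le t$.
\end{lemma}

Let $\tilde U_0$ be a Brownian bridge evaluated at $H_e(\cdot)$, with $\tilde U_0$, $\tilde U$ and $(\xi,\tilde E)$ independent.
Put $\tilde Y=\xi^++\tilde E$ and $\tilde B=\xi^-(1-H_e)-\tilde U_0-\tilde U$.
By Lemma~\ref{lem:map}, there is a unique continuous solution of
\begin{equation}\label{eq:limit}
\tilde Q^*=\Phi(\tilde Y-\tilde G^*,\tilde B),\qquad \tilde G^*(t)=\int_0^t\psi(\tilde Q^*(s))\,ds.
\end{equation}

\begin{theorem}\label{thm:pathwise}
Let Assumption~{\rm\ref{as:GI}} hold.
The scaled queue length and abandonment processes under $\pi^*$ satisfy $(\tilde Q^{n,*},\tilde G^{n,*})\dto(\tilde Q^*,\tilde G^*)$.
If any other admissible disciplines are run with the same initial states, arrivals and sequences $(v_i)$, $(v^0_i)$, then for each $T$,
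\[
\sup_{0\le t\le T}\big(\tilde G^{n,*}(t)-\ds G(t)\big)^+\dto0.
\]
\end{theorem}

\begin{proof}
Fix any admissible disciplines.
Let $K^n(t)$ count the entries into service in $(0,t]$, and set $\ds K(t)=(K^n(t)-n\mu t)/\sqrt n$ and
\begin{gather*}
\ds U_0(t)=\frac1{\sqrt n}\sum_{i\le n-I^n(0)}\big(1_{\{v^0_i>t\}}-1+H_e(t)\big),\\
\ds Y=\ds Q(0)+\ds E,\qquad \ds B=\ds I(0)(1-H_e)-\ds U_0-\ds U_{K^n}.
\end{gather*}
Counting the busy servers gives
\[
n-I^n=(n-I^n(0))(1-H_e)+K^n-H*K^n+\sqrt n\,(\ds U_0+\ds U_{K^n}).
\]
The function $e(t)=\mu t$ satisfies $e-H*e=H_e$, so this becomes $\ds K+\ds I=\ds B+H*\ds K$.
Counting the waiting customers gives $\ds K+\ds Q=\ds Y-\ds G$.
Since $\ds Q\wedge\ds I=0$, we obtain
\begin{equation}\label{eq:dyn}
\ds Q=\Phi(\ds Y-\ds G,\ds B).
\end{equation}
Let $\ds B_\circ$ be $\ds B$ with $\ds U$ in place of $\ds U_{K^n}$.
The pair $(\ds Y,\ds B_\circ)$ does not depend on the discipline.
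It converges to $(\tilde Y,\tilde B)$ by Lemma~\ref{lem:noise}, Donsker's theorem for empirical processes, and independence.

\emph{Step 1: boundedness.}
Fix $T$, and let $\sigma_n=T\wedge\inf\{t:Q^n(t)>n^{3/4}\}$.
By \eqref{eq:mart}, $\E G^n(\sigma_n)\le\bar hTn^{3/4}$ and $\E\langle\ds M_k\rangle(\sigma_n)\le\bar hTn^{-1/4}$.
Thus $\|\ds M_k\|_{\sigma_n}\dto0$.
Also $\|Q^n\|_{\sigma_n}/n\dto0$, because the jumps of $\ds E$ vanish.
Since $K^n=Q^n(0)+E^n-G^n-Q^n$, the process
\[
\mathcal C^n(t)=K^n(t\wedge\sigma_n)+\lfloor n\mu(t-\sigma_n)^+\rfloor
\]
has the fluid limit required in Lemma~\ref{lem:noise}.
Its first $i$ jump times are determined without using $(v_j)_{j\ge i}$.
Hence $\|\ds B-\ds B_\circ\|_{\sigma_n}\dto0$.
For $t\le\sigma_n$, \eqref{eq:dyn} and $\Phi(0,0)=0$ give
\[
\|\ds Q\|_t\le c_T\Big(\|\ds Y\|_T+\|\ds B\|_{\sigma_n}+\sum_k\|\ds M_k\|_{\sigma_n}+\bar h\int_0^t\ds Q(s)\,ds\Big).
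\]
By Gronwall's inequality, $\{\|\ds Q\|_{\sigma_n}\}$ is tight.
As $\sigma_n<T$ implies $\ds Q(\sigma_n)\ge n^{1/4}$, we have $\mathbb P(\sigma_n<T)\to0$.
Therefore $\{\|\ds Q\|_T\}$ is tight and $\|\ds B-\ds B_\circ\|_T\dto0$.

\emph{Step 2: tightness.}
By Theorem~\ref{thm:lower}(i), $\{\ds G\}$ is $C$-tight.
Along any subsequence on which $(\ds Y,\ds B_\circ,\ds G)\dto(\tilde Y,\tilde B,\tilde G)$, equation \eqref{eq:dyn} and Lemma~\ref{lem:map} show that $\ds Q$ converges jointly to the continuous process $\Phi(\tilde Y-\tilde G,\tilde B)$.
So $\{\ds Q\}$ is $C$-tight.

\emph{Step 3: comparison.}
Steps 1 and 2 apply both to the given disciplines and to $\pi^*$.
Take a subsequence along which $(\ds Y,\ds B_\circ,\ds G,\tilde G^{n,*})$ converges.
By Corollary~\ref{cor:rel}, the limit of $\tilde G^{n,*}$ solves \eqref{eq:limit}, and the limit $\tilde G$ of $\ds G$ satisfies the hypothesis of Lemma~\ref{lem:map}(iii) with the same $(\tilde Y,\tilde B)$.
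Hence $\tilde G\ge\tilde G^*$ almost surely.
Every subsequence has a further subsequence of this kind, so both assertions follow.
\end{proof}

\subsection{Long-run Average Costs for $M/M/n+GI$}

We now let the costs and the service rates depend on the class.

\begin{assumption}\label{as:M}
The classes arrive as independent Poisson processes with rates $n\lambda_k+\sqrt n\,\ell^n_k$, where $\ell^n_k\to\ell_k\in\R$.
Class-$k$ service times are independent and exponential with rate $\mu_k$, and $\sum_k\lambda_k/\mu_k=1$.
Each $\theta_k$ is positive, and each system starts from an arbitrary deterministic state.
\end{assumption}

Given holding costs $b_k\ge0$ and abandonment costs $c_k\ge0$, the average cost of a discipline $\pi$ is
\[
J^n(\pi,t)=\frac1t\,\E\sum_k\Big[b_k\int_0^t\ds Q_k(s)\,ds+c_k\ds G_k(t)\Big].
\]
Let $X^n_k$ be the number of class-$k$ customers in the system and $\ds X_k=(X^n_k-n\lambda_k/\mu_k)/\sqrt n$.
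We write $\ds X$ for the vector $(\ds X_1,\dots,\ds X_d)$, so that $\ds Q=(\one\cdot\ds X)^+$.
The coordinate $\ds X_k$ jumps up and down by $1/\sqrt n$ at the respective rates
\begin{equation}\label{eq:rates}
n\lambda_k+\sqrt n\,\ell^n_k\qquad\text{and}\qquad n\lambda_k+\sqrt n\,\big[\mu_k(\ds X_k-\ds Q_k)+\ds A_k\big].
\end{equation}
The relevant Hamilton-Jacobi-Bellman equation, for a constant $\kappa$ and a function $V$ on $\R^d$, is
\begin{equation}\label{eq:HJB}
\sum_k\big[\lambda_k\partial^2_kV(x)+(\ell_k-\mu_kx_k)\partial_kV(x)\big]+\Psi\big((\one\cdot x)^+,z_V(x)\big)=\kappa,
\end{equation}
where the price $z_V(x)$ has entries $\alpha_k=b_k+\mu_k\partial_kV(x)$ and $\gamma_k=c_k-\partial_kV(x)$.
The following two lemmas are proved in Appendix~\ref{app:stab}, which also describes the underlying diffusion control problem.

\begin{lemma}\label{lem:HJB}
Equation \eqref{eq:HJB} has a solution with $V\in C^2(\R^d)$ of polynomial growth.
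For any such solution, the $C^{2,1/2}$ norm of $V$ on the unit ball about $x$ is bounded by a polynomial in $|x|$.
\end{lemma}

\begin{lemma}\label{lem:mom}
For each $m\ge2$ there is $C_m$ with the following property.
For all large $n$ there is $t_n<\infty$ such that $\E|\ds X(t)|^m\le C_m$ for all $t\ge t_n$ and all admissible disciplines.
\end{lemma}

\begin{theorem}\label{thm:ergodic}
Let Assumption~{\rm\ref{as:M}} hold, and let $(\kappa,V)$ be any solution as in Lemma~{\rm\ref{lem:HJB}}.
Let $\pi^n_V$ be the index discipline driven by $z_V(\ds X(\cdot))$. Then
\[
\lim_{n\to\infty}\ \inf_{\pi\ \mathrm{admissible}}\ \liminf_{t\to\infty}J^n(\pi,t)
=\lim_{n\to\infty}\ \limsup_{t\to\infty}J^n(\pi^n_V,t)=\kappa.
\]
\end{theorem}

\begin{proof}
For any admissible discipline, define $\Delta^n$ by \eqref{eq:Delta} with $z^n=z_V(\ds X)$.
By \eqref{eq:rates}, Taylor's formula and Lemma~\ref{lem:HJB}, the drift of $V(\ds X)$ equals
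\[
\sum_k\Big[\lambda_k\partial_k^2V(\ds X)+\big(\ell_k-\mu_k(\ds X_k-\ds Q_k)-\ds A_k\big)\partial_kV(\ds X)\Big]
\]
up to an error of at most $n^{-1/4}+|\ell^n-\ell|$ times a polynomial in $|\ds X|$.
Adding the cost rate $\sum_k(b_k\ds Q_k+c_k\ds A_k)$ to this expression gives $\kappa+\Delta^n$, by \eqref{eq:HJB}.
Choose $m$ large in Lemma~\ref{lem:mom}, and let $\mathcal J^n_j$ be the expected cost incurred in $(j,j+1]$.
Dynkin's formula yields
\begin{equation}\label{eq:dynkin}
\mathcal J^n_j+\E V(\ds X(j+1))-\E V(\ds X(j))=\kappa+\E\int_j^{j+1}\Delta^n(t)\,dt+o(1),
\end{equation}
where $o(1)\to0$ as $n\to\infty$, uniformly over the disciplines and the integers $j\ge t_n$.

Take any disciplines and any integers $j_n\ge t_n$, and restart the clock of the $n$th system at $j_n$.
The restarted systems fit Section~\ref{sec:model}, since the initial ages there are arbitrary.
The variables $\ds X(0)$ are now tight.
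The drift of $\ds X$ is at most $C(1+|\ds X|)$ in absolute value and has bounded second moments, so its time integral is $C$-tight by the Cauchy-Schwarz inequality.
The martingale part of $\ds X_k$ has jumps of size $1/\sqrt n$, and its predictable variation tends to $2\lambda_kt$.
It therefore converges to a Brownian motion.
Hence $\{\ds X\}$ is $C$-tight, and so are $\{\ds Q\}$ and $\{z^n\}$.

Since $|\Delta^n|$ is bounded by a polynomial in $|\ds X|$, the variables $\int_0^1\Delta^n\,dt$ are uniformly integrable.
Theorem~\ref{thm:lower}(ii) gives $\liminf_n\E\int_0^1\Delta^n\,dt\ge0$.
Under $\pi^n_V$ the integer $j_n$ is a review epoch, and Theorem~\ref{thm:index} gives $\E\int_0^1\Delta^n\,dt\to0$.

The choices were arbitrary.
Thus the right-hand side of \eqref{eq:dynkin} is at least $\kappa-o(1)$ uniformly over $j\ge t_n$ and the disciplines, and it is $\kappa+o(1)$ uniformly over $j\ge t_n$ under $\pi^n_V$.
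Average \eqref{eq:dynkin} over $j$.
The terms in $V$ telescope and are bounded by Lemma~\ref{lem:mom}.
Because the cumulative cost is nondecreasing in time, integer horizons suffice, and the theorem follows.
\end{proof}

When the objective is the total abandonment rate and the service rates are equal, the solution is explicit.

\begin{corollary}\label{cor:explicit}
In Theorem~{\rm\ref{thm:ergodic}}, let $\mu_k=\mu$, $b_k=0$ and $c_k=1$ for all $k$, and put $\beta=\sum_k\ell_k/\mu$.
Then $\pi^*$ is asymptotically optimal and $\kappa=\mu\beta+\mu\int y^-p(y)\,dy$, where $p$ is the probability density
\[
p(y)\propto\exp\Big(\beta y-\frac{(y^-)^2}2-\frac1\mu\int_0^{y^+}\psi(q)\,dq\Big).
\]
\end{corollary}

\begin{proof}
With $\kappa$ as stated, define
\[
r(y)=\frac1{\mu p(y)}\int_{-\infty}^y(\mu\beta+\mu s^--\kappa)\,p(s)\,ds.
\]
The integrand changes sign once, from positive to negative, and has total integral $0$. Hence $r>0$.
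As $p$ is log-concave, $r$ grows at most linearly.
Let $V(x)=\int_0^{\one\cdot x}(1-r(y))\,dy$.
Then $\alpha_k=\mu(1-r)$ and $\gamma_k=r>0$ for all $k$, so $\Psi=\mu(1-r)q+r\psi(q)$ and $\pi^n_V=\pi^*$.
Equation \eqref{eq:HJB} reduces to $(\mu pr)'=(\mu\beta+\mu y^--\kappa)p$, which holds by construction.
\end{proof}

\begin{remark}
For one class, $\psi(q)=\mu\check f(q/\mu)$.
The FCFS diffusion limit of \cite{RT12} and \cite{HZZ16} has $\mu f(q/\mu)$ instead.
Its long-run abandonment rate is given by the formula of Corollary~{\rm\ref{cor:explicit}} with this replacement.
Increasing $\psi$ on an interval decreases the normalizing integral of $p$, and so increases $\kappa$.
The FCFS limit is therefore strictly worse than the optimum unless $f$ is convex.
\end{remark}

\begin{remark}
If $h_k\equiv\theta_k$, then $F^n_k$ is a fixed exponential distribution and $\Psi(q,z)=q\min_k(\alpha_k+\gamma_k\theta_k)$.
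Equation \eqref{eq:HJB} is then that of \cite{ABP15} with linear costs, and Theorem~{\rm\ref{thm:ergodic}} shows that its value is attained without preemption.
\end{remark}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:index}}\label{sec:proofs}

Part (i) of Theorem~\ref{thm:lower} is a martingale estimate.
The remaining assertions rest on three sample-path properties, Propositions~\ref{prop:jensen}--\ref{prop:upper}.
We state them here and prove them, together with Lemma~\ref{lem:env}, in Appendix~\ref{app:props}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Stop at the first time that $\ds Q$ exceeds $\Gamma$.
Up to that time and $T$, we have $\langle\ds M_k\rangle\le\bar h\Gamma T/\sqrt n$, and $\int_0^\cdot\ds A_k\,ds$ is $\bar h\Gamma$-Lipschitz.
Apply Doob's inequality, and let $n\to\infty$ and then $\Gamma\to\infty$.
\end{proof}

For the rest of this section fix $T>0$, $\Gamma\ge1$ and $\varepsilon\in(0,1)$, and put $\Lambda=\Gamma(1+\bar h)$.
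For a fixed price with $|z|\le\Gamma$ we drop the superscript $z$ and write
\[
\varphi'_k=\alpha_k+\gamma_kh_k,\qquad \vartheta_k=\alpha_k+\gamma_k\theta_k,\qquad D_k=\varphi_k-\check\varphi_k\ge0.
\]

\begin{lemma}\label{lem:env}
There is $R\ge1$ such that the following hold for all $k$ and all $|z|,|z'|\le\Gamma$.

{\rm(i)} $\check\varphi_k(0)=0$, $|\varphi'_k|\le\Lambda$ and $-\Lambda\le\nu_k\le\vartheta_k\le\Lambda$.

{\rm(ii)} For $0\le w\le w'$,
\[
\varphi_k(w')-\varphi_k(w)\ge(\vartheta_k-\varepsilon)(w'-w)-2\Lambda R,\qquad
D_k(w')-D_k(w)\le\varepsilon(w'-w)+2\Lambda R.
\]

{\rm(iii)} $\nu_k$ is constant on every interval on which $D_k>0$.

{\rm(iv)} $|\Psi(q,z)-\Psi(q',z')|\le\Lambda|q-q'|+(1+\bar h)q|z-z'|$.
\end{lemma}

We pass to the fast time $\tau=\sqrt n\,t$, in which ages grow at unit speed, and give each customer mass $1/\sqrt n$.
Let $q(\tau)$ be the waiting mass, $e_k(\tau)$ the cumulative mass of class-$k$ arrivals, and $g(\tau)$ the cumulative mass of abandonments.
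Put $L=\max\{R/\varepsilon,\ \Gamma/\min_k\lambda_k\}$.
Let $\eta$ be the supremum of
\[
|e_k(\tau')-e_k(\tau)-\lambda_k(\tau'-\tau)|,\qquad |q(\tau')-q(\tau)|,\qquad g(\tau')-g(\tau)
\]
over all $k$ and $0\le\tau\le\tau'\le\sqrt n\,T$ with $\tau'-\tau\le L$.
If $\{\ds Q\}$ is $C$-tight, then $\eta\dto0$ by \eqref{eq:arr} and Theorem~\ref{thm:lower}(i).

The three propositions hold on the event
\[
\Omega^n=\Big\{\|\ds Q\|_T\le\Gamma,\quad\|z^n\|_T\le\Gamma,\quad\eta\le1\wedge\tfrac12\min_k\lambda_k\Big\},
\]
for intervals inside $[0,\sqrt n\,T]$ and any fixed price with $|z|\le\Gamma$.
Constants denoted by $C_1$ depend only on $\Gamma$ and the model, and those denoted by $C_2$ may also depend on $\varepsilon$.
With $k(i)$ the class of customer $i$, the cost rate at price $z$ is
\[
S(\tau)=\frac1{\sqrt n}\sum_{i\text{ waiting at }\tau}\varphi'_{k(i)}(w_i(\tau)).
\]

\begin{proposition}\label{prop:jensen}
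Under any discipline, every interval $J$ of length $L$ satisfies
\[
\int_J[S(\tau)-\Psi(q(\tau),z)]\,d\tau\ge-C_1(\varepsilon+\eta)L.
\]
\end{proposition}

The second property describes the ages under an index discipline.
A \emph{cut} labels each pair (class, age) as low or high, subject to two conditions.
The low ages of class $k$ form an initial interval of $[0,\infty)$, possibly empty, whose length we denote by $a_k\in[0,\infty]$.
And the $z$-index discipline prefers every high customer to every low one.
Given a cut, let $x(\tau)$ be the mass of high waiting customers, and put $m=\sum_k\lambda_ka_k$.
Among the customers waiting at time $0$, consider those whose age equals the threshold $a_k$ of their class at some time in $[\tau-L,\tau]$, whether or not they are still waiting then.
Let $\iota(\tau)$ be their mass.
Their total mass is at most $\Gamma$, and each is counted only for $\tau$ in an interval of length $L$.

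\begin{proposition}\label{prop:cut}
If the $z$-index discipline is used on $J=[\tau_0,\tau_1)$, then for every cut,
\[
|x(\tau)-(q(\tau)-m)^+|\le(2d+2)\eta+\iota(\tau),\qquad \tau_0+L\le\tau<\tau_1.
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
If the $z$-index discipline is used on $J=[\tau_0,\tau_1)$, then
\[
\int_J[S(\tau)-\Psi(q(\tau),z)]\,d\tau\le C_1\varepsilon|J|+C_2(\eta|J|+1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $\omega^n(\delta)$ be the modulus of continuity of $z^n$ on $[0,T]$.
On $\Omega^n$ we have $|\Delta^n|\le2\Lambda\Gamma$.
By Lemma~\ref{lem:env}(iv), replacing $z^n(u)$ by a fixed $z$ changes $\Delta^n(u)$ by at most $2\Lambda|z^n(u)-z|$.
Divide $[s,t]$ into intervals of length $L/\sqrt n$ and one shorter remainder, and freeze the price at the start of each.
Proposition~\ref{prop:jensen} gives, simultaneously for all $s\le t\le T$,
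\[
\int_s^t\Delta^n(u)\,du\ge-C_1(\varepsilon+\eta)T-2\Lambda T\omega^n(L/\sqrt n)-2\Lambda\Gamma L/\sqrt n.
\]
Choose $\Gamma$ so that $\liminf_n\mathbb P(\Omega^n)$ is close to $1$, which is possible independently of $\varepsilon$.
Then let $n\to\infty$ and $\varepsilon\to0$.
The infimum in the theorem is at most $0$, so it tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Sum Proposition~\ref{prop:upper} over the at most $T/\delta_n+1$ review intervals. On $\Omega^n$,
\[
\int_0^T\Delta^n(u)\,du\le C_1\varepsilon T+C_2\Big(\eta T+\frac{T/\delta_n+1}{\sqrt n}\Big)+2\Lambda T\omega^n(\delta_n).
\]
Since $\delta_n\to0$ and $\sqrt n\,\delta_n\to\infty$, it follows as above that $(\int_0^T\Delta^n\,du)^+\dto0$.
Now write $\int_s^t=\int_0^T-\int_0^s-\int_t^T$ and apply Theorem~\ref{thm:lower}(ii) to the last two integrals.
This bounds $\int_s^t\Delta^n\,du$ from above, uniformly in $s$ and $t$.
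Theorem~\ref{thm:lower}(ii) itself gives the bound from below.
\end{proof}

\appendix

\section{The Regulator Mapping}\label{app:map}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
On $[0,t]$ use the norm $\sup_{s\le t}e^{-s}|u(s)|$.
In this norm, $u\mapsto\min\{x,y+H*u\}$ is a contraction with constant $\int e^{-s}\,dH(s)<1$.
This gives existence, uniqueness and (i).

If $x,y$ are as in (ii), the contraction preserves the closed set of continuous functions that vanish at $0$.
Hence $u$ is continuous and $u(0)=0$.
The assertions about $g^*$ follow by Picard iteration and Gronwall's inequality, using (i) and the Lipschitz continuity of $\psi$.

For (iii), let $u$ and $u^*$ be the solutions with inputs $(x-g,y)$ and $(x-g^*,y)$.
Put $\zeta(t)=\sup_{s\le t}(g^*(s)-g(s))^+$.
We first show that $u-u^*\le\zeta(t)$ on $[0,t]$.
Otherwise the maximum $M$ of $u-u^*$ on $[0,t]$ exceeds $\zeta(t)$ and is first attained at some $t_0>0$.
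The defining equations give
\[
u-u^*\le\max\{g^*-g,\ H*(u-u^*)\}.
\]
At $t_0$ the first term is at most $\zeta(t)<M$.
The second is less than $M$, because $H(0)=0$, $M>0$, and $u-u^*<M$ before $t_0$.
This is a contradiction.

Now suppose $g^*(t)>g(t)$, and let $s$ be the last time before $t$ at which $g^*=g$.
On $(s,t]$,
\[
\Phi(x-g^*,y)-\Phi(x-g,y)=(g-g^*)+(u-u^*)\le\zeta.
\]
As $\psi$ is nondecreasing and $\bar h$-Lipschitz, $g^*(t)-g(t)\le\bar h\int_s^t\zeta(r)\,dr$.
Hence $\zeta(t)\le\bar h\int_0^t\zeta(r)\,dr$ for all $t$, and $\zeta\equiv0$.
\end{proof}

\section{Technical Proofs}

\subsection{Proofs of Lemmas \ref{lem:HJB} and \ref{lem:mom}}\label{app:stab}

Both proofs use a Lyapunov function of the type employed by \cite{AHP21}.
Choose $\theta_0,R_0>0$ such that $h_k\ge\theta_0$ on $[R_0,\infty)$ for all $k$.
Choose $\varepsilon_0\in(0,\frac12]$ with $\varepsilon_0\le\theta_0/\mu_k$ and $\varepsilon_0\bar h/\mu_k\le\frac12$ for all $k$.
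Let $\chi$ be smooth and convex, with $\chi(0)=\chi'(0)=0$, $\chi'=1$ on $[1,\infty)$ and $\chi'=-\varepsilon_0$ on $(-\infty,-1]$.
Then $W(x)=1+\sum_k\chi(x_k)/\mu_k$ is comparable to $1+|x|$, and its first and second derivatives are bounded.

Suppose that $N\ge0$ and that
\begin{equation}\label{eq:constraints}
q_k\ge0,\qquad\sum_kq_k=(\one\cdot x)^+,\qquad\theta_0(q_k-N)^+\le g_k\le\bar hq_k.
\end{equation}
Considering the two signs of $\chi'(x_k)$ separately, we find
\[
\chi'(x_k)(q_k-g_k/\mu_k)\le(1-\varepsilon_0)q_k+\theta_0N/\mu_k.
\]
Also $-\chi'(x_k)x_k\le1-x_k^+-\varepsilon_0x_k^-$ and $\sum_kq_k\le\sum_kx_k^+$.
Summing over $k$ gives constants $c,C>0$ such that
\begin{equation}\label{eq:lyap}
\sum_k\big(\ell_k-\mu_k(x_k-q_k)-g_k\big)\partial_kW(x)\le-cW(x)+C(1+N).
\end{equation}
The same bound holds with $\ell^n$ in place of $\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
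For $t>R_0/\sqrt n$, let $N(t)$ be the number of arrivals in $[t-R_0/\sqrt n,t]$ divided by $\sqrt n$.
Its moments are bounded uniformly in $n$ and $t$.
Every waiting customer not counted in $N(t)$ has hazard rate at least $\theta_0$.
So \eqref{eq:constraints} holds with $(x,q_k,g_k)=(\ds X,\ds Q_k,\ds A_k)$.
By \eqref{eq:rates}, \eqref{eq:lyap} and Taylor's formula, the drift of $W(\ds X)^m$ is at most
\[
mW^{m-1}\big[-cW+C(1+N)\big]+C'W^{m-1}(1+W/\sqrt n).
\]
For large $n$, Young's inequality bounds this by $-c'W^m+C''(1+N^m)$, with $c'>0$.
Since $0\le X^n_k(t)\le X^n_k(0)+E^n_k(t)$, the moments on any finite horizon have bounds that do not depend on the discipline.
Taking expectations and solving the resulting differential inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:HJB}]
Let $\hat f_k$ be the least concave majorant of $f_k$.
A control is a pair $(u,p)$, where $u$ is a probability vector and $p\in[0,1]^d$. Set
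\[
q_k=u_k(\one\cdot x)^+,\qquad g_k=\lambda_k\big[(1-p_k)\check f_k+p_k\hat f_k\big](q_k/\lambda_k).
\]
The envelope $\check\varphi^z_k(w)$ equals $\alpha_kw+\gamma_k\check f_k(w)$ if $\gamma_k\ge0$, and $\alpha_kw+\gamma_k\hat f_k(w)$ otherwise.
Hence $\Psi((\one\cdot x)^+,z)=\min_{u,p}\sum_k(\alpha_kq_k+\gamma_kg_k)$.
Thus \eqref{eq:HJB} is the ergodic Hamilton-Jacobi-Bellman equation of the controlled diffusion with drift $\ell_k-\mu_k(x_k-q_k)-g_k$, covariance $\mathrm{diag}(2\lambda_k)$ and running cost $\sum_k(b_kq_k+c_kg_k)$.

We use the following result \citep[Section~3.7]{ABG12}.
Suppose that the control set is compact and the covariance is constant and nondegenerate.
Suppose that the drift and the nonnegative running cost are continuous, and Lipschitz in $x$ uniformly in the control.
Suppose finally that a smooth $\mathcal V\ge1$ tends to infinity with $|x|$, that $\mathcal L\mathcal V\le C-c\mathcal V$ for every controlled generator $\mathcal L$, and that the running cost is $o(\mathcal V)$.
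Then the ergodic equation has a solution with $V\in C^2$ and $|V|\le C'\mathcal V$, and $\kappa$ is the optimal long-run average cost.

Here $\theta_0(w-R_0)^+\le\check f_k(w)\le\hat f_k(w)\le\bar hw$, so \eqref{eq:constraints} holds with $N=R_0\max_k\lambda_k$.
By \eqref{eq:lyap} we may take $\mathcal V=W^2$, which proves existence.

Now let $V$ be any $C^2$ solution of polynomial growth.
With a measurable minimizing control, it solves a linear equation whose drift and right-hand side are $O(1+|x|)$.
Rescale the ball of radius $1/(1+|x_0|)$ about $x_0$ to unit size, so that the coefficients become uniformly bounded.
The interior $W^{2,2d}$ estimate \citep[Theorem~9.11]{GT01} and the Sobolev embedding bound the $C^{1,1/2}$ norm of $V$ on the concentric half ball by a polynomial in $|x_0|$.
By \eqref{eq:HJB} and Lemma~\ref{lem:env}(iv), the $C^{0,1/2}$ norm of $\sum_k\lambda_k\partial_k^2V$ there is also polynomially bounded.
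The interior Schauder estimate \citep[Theorem~4.6]{GT01} and a covering of the unit ball complete the proof.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:env} and Propositions \ref{prop:jensen}--\ref{prop:upper}}\label{app:props}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
We have $-\Lambda w\le\check\varphi_k(w)\le\varphi_k(w)\le\Lambda w$ and $\varphi_k(w)/w\to\vartheta_k$. This gives (i).

By \eqref{eq:pat}, there is $R'\ge1$ such that $|\varphi'_k-\vartheta_k|\le\varepsilon/4$ on $[R',\infty)$ for all $k$ and $|z|\le\Gamma$.
The affine function $(\vartheta_k-\varepsilon/4)w-2\Lambda R'$ then lies below $\varphi_k$, and hence below $\check\varphi_k$.
For $w\ge R:=8\Lambda R'/\varepsilon$ it follows that $\vartheta_k\ge\nu_k(w)\ge\check\varphi_k(w)/w\ge\vartheta_k-\varepsilon/2$.
So $|\varphi'_k-\vartheta_k|$ and $|\varphi'_k-\nu_k|$ are at most $\varepsilon$ on $[R,\infty)$ and at most $2\Lambda$ elsewhere.
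Integration gives (ii).

If $D_k(w)>0$, replacing $\check\varphi_k$ by a short chord around $w$ yields another convex minorant.
By maximality $\check\varphi_k$ is affine near $w$, which proves (iii).

For (iv), the bound $|\varphi^z_k(w)-\varphi^{z'}_k(w)|\le(1+\bar h)|z-z'|w$ passes to the envelopes.
The dependence on $q$ is controlled by multiplying a minimizer in \eqref{eq:Psi} by a constant.
\end{proof}

For an interval $J$, let $w_i^0\le w_i^1$ be the ages at which the wait of customer $i$ within $J$ begins and ends.
Customers who are served on arrival have $w^0_i=w^1_i=0$.
We will use the identities
\begin{equation}\label{eq:sum}
\int_JS\,d\tau=\frac1{\sqrt n}\sum_i\big[\varphi_{k(i)}(w^1_i)-\varphi_{k(i)}(w^0_i)\big],\qquad
\frac1{\sqrt n}\sum_i(w^1_i-w^0_i)=\int_Jq\,d\tau\le\Gamma|J|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:jensen}]
Take $J=(\tau_0,\tau_0+L]$.
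Call a customer new if it arrives in $J$, and old if it is waiting at $\tau_0$.
Let $m_k$ be the mass of new class-$k$ customers, so that $|m_k-\lambda_kL|\le\eta$ and $m_k>0$.
Let $s'_k$ and $s''_k$ be the sums of $(w^1_i-w^0_i)/\sqrt n$ over the new and the old class-$k$ customers, and put $s_k=s'_k+s''_k$.

New customers have $w^0_i=0$.
By $\varphi_k\ge\check\varphi_k$ and Jensen's inequality, those of class $k$ contribute at least $m_k\check\varphi_k(s'_k/m_k)$ to the first sum in \eqref{eq:sum}.
The old customers have mass at most $\Gamma$.
By Lemma~\ref{lem:env}(ii), together they contribute at least $\sum_k\vartheta_ks''_k-\varepsilon\Gamma L-2\Lambda R\Gamma$.
Since $\nu_k\le\vartheta_k$ and $R\le\varepsilon L$,
\[
\int_JS\,d\tau\ge\sum_km_k\check\varphi_k(s_k/m_k)-(1+2\Lambda)\Gamma\varepsilon L.
\]
Because $\check\varphi_k$ is $\Lambda$-Lipschitz and vanishes at $0$, replacing $m_k$ by $\lambda_kL$ changes the $k$th term by at most $2\Lambda s_k\eta/(\lambda_kL)\le C_1\eta$.
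Put $\bar q=\sum_ks_k/L$, which is the average of $q$ over $J$.
Then \eqref{eq:Psi} and Lemma~\ref{lem:env}(iv) give
\[
\sum_k\lambda_kL\,\check\varphi_k\Big(\frac{s_k}{\lambda_kL}\Big)\ge L\Psi(\bar q,z)\ge\int_J\Psi(q(\tau),z)\,d\tau-\Lambda\eta L.
\]
As $L\ge1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
We look back to the last service of a low customer, as in state space collapse proofs for priority queues \citep{Rei84}.
Let $y=q-x$ be the mass of low waiting customers. We must compare $y(\tau)$ with $q(\tau)\wedge m$.

For the upper bound, $y\le q$ always.
If some $a_k\ge L$, then $m\ge\Gamma\ge q(\tau)$ and nothing more is needed.
Otherwise each low class-$k$ customer arrived during $[\tau-a_k,\tau]\subset(0,\tau]$, and so $y(\tau)\le m+d\eta$.

For the lower bound, suppose first that no low customer enters service in $(\tau-L,\tau]$.
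Every class-$k$ arrival in $(\tau-(a_k\wedge L),\tau]$ is low up to time $\tau$.
It is therefore still waiting unless it has abandoned. Hence
\[
y(\tau)\ge\sum_k\lambda_k(a_k\wedge L)-(d+1)\eta\ge q(\tau)\wedge m-(d+1)\eta.
\]

Otherwise, let $\sigma$ be the last epoch in $(\tau-L,\tau]$ at which a low customer enters service.
No high customer is waiting at $\sigma$, so $y(\sigma)=q(\sigma)\ge q(\tau)-\eta$.
During $(\sigma,\tau]$ the low mass grows by arrivals, and falls only through abandonment and through customers turning high.
Here a customer who is high on arrival is counted both as arriving and as turning high.
The class-$k$ arrivals have mass at least $\lambda_k(\tau-\sigma)-\eta$.
If $a_k=\infty$, none of that class turns high.
If $a_k<\infty$, those who turn high arrived during $[\sigma-a_k,\tau-a_k]$.
Their mass is at most $\lambda_k(\tau-\sigma)+\eta$, apart from initial customers, who are counted in $\iota(\tau)$.
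Thus
\[
y(\tau)\ge y(\sigma)-(2d+1)\eta-\iota(\tau)\ge q(\tau)-(2d+2)\eta-\iota(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $S_0$ be defined like $S$, with $\nu_k$ in place of $\varphi'_k$.
We bound $S_0-\Psi$ and $S-S_0$ in turn.

\emph{Step 1: the envelope cost.}
For $r\in[-\Lambda,\Lambda]$, consider the cut in which a customer is high if its index is at least $r$.
Denote its thresholds by $a_k(r)$, and the associated quantities by $m_r$ and $x_r$.
The layer-cake formula gives
\[
S_0=-\Lambda q+\int_{-\Lambda}^\Lambda x_r\,dr,\qquad
\check\varphi_k(w)=-\Lambda w+\int_{-\Lambda}^\Lambda(w-a_k(r))^+\,dr.
\]
The second formula and \eqref{eq:Psi} imply $\Psi(q,z)\ge-\Lambda q+\int_{-\Lambda}^\Lambda(q-m_r)^+\,dr$.
Apply Proposition~\ref{prop:cut} for each $r$, and recall that $\int\iota\,d\tau\le\Gamma L$.
On the first $L$ time units of $J$, use $S_0-\Psi\le2\Lambda\Gamma$ instead. We obtain
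\begin{equation}\label{eq:step1}
\int_J[S_0-\Psi(q,z)]\,d\tau\le C_2(\eta|J|+1).
\end{equation}

\emph{Step 2: services away from the envelope are rare.}
Call a selection of a class-$k$ customer of age $w$ \emph{wasteful} if $w<R/\varepsilon$ and $D_k(w)>\varepsilon$.
We claim that the mass selected wastefully in $(\tau_0,\tau_1)$ is at most $C_2(\eta|J|+1)$.

Put $\rho=\varepsilon/(2\Lambda)$.
The function $D_k$ is $2\Lambda$-Lipschitz and vanishes at $0$.
So a wasteful age $w$ exceeds $\rho$, and $D_k>0$ on $[w-\rho,w]$.
By Lemma~\ref{lem:env}(iii),
\begin{equation}\label{eq:flat}
\nu_k\text{ is constant on }[w-\rho,w].
\end{equation}
Distinct index values give disjoint intervals in \eqref{eq:flat}.
Hence the wasteful selections of class $k$ involve at most $R/(\varepsilon\rho)$ index values.
It suffices to prove the claim for one class $k$ and one index value $r$, and we consider only these selections below.

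Use the cut in which a customer is high if its index exceeds $r$, or if its index equals $r$ and its class label is at most $k$.
Divide $[\tau_0+L,\tau_1)$ into at most $|J|/\rho+1$ consecutive blocks of length $\rho$, the last of which may be shorter.
In a block that contains wasteful selections, let $\sigma\le\tau$ be the first and last epochs at which they occur.
By \eqref{eq:flat}, each customer selected wastefully in $(\sigma,\tau]$ was waiting and high at $\sigma$.

The same is true of each high customer still waiting at $\tau$.
Indeed, that customer was passed over at $\tau$ in favor of a class-$k$ customer with index $r$ and a wasteful age $w$.
By the tie-breaking rule it has class $k$, index $r$ and age at least $w$.
Its age at $\sigma$ was therefore at least $w-\rho>0$, and its index at $\sigma$ was $r$ by \eqref{eq:flat} and the monotonicity of $\nu_k$.

Consequently the mass selected wastefully in $(\sigma,\tau]$ is at most $x(\sigma)-x(\tau)$.
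By Proposition~\ref{prop:cut} and $|q(\sigma)-q(\tau)|\le\eta$,
\[
x(\sigma)-x(\tau)\le(4d+5)\eta+\iota(\sigma)+\iota(\tau).
\]
The mass entering service at the single epoch $\sigma$ is at most the arriving mass plus the size of the jump of $q$, and so is at most $(d+1)\eta$.
Summed over the blocks, the terms $\iota(\sigma)+\iota(\tau)$ contribute at most $2\Gamma(L/\rho+2)$.
Finally, the total mass entering service in $(\tau_0,\tau_0+L)$ is at most $\Gamma+L\sum_k\lambda_k+d$.
This proves the claim.

\emph{Step 3: the gap to the envelope.}
As in \eqref{eq:sum},
\[
\int_J(S-S_0)\,d\tau=\frac1{\sqrt n}\sum_i\big[D_{k(i)}(w^1_i)-D_{k(i)}(w^0_i)\big].
\]
The customers who are waiting at $\tau_0$, are waiting just before $\tau_1$, or abandon in $J$ have mass at most $2\Gamma+\eta(|J|+1)$.
By Lemma~\ref{lem:env}(ii), the bracket for each of them is at most $\varepsilon(w^1_i-w^0_i)+2\Lambda R$.

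Every other customer with a nonzero bracket arrives and enters service in $(\tau_0,\tau_1)$, and its bracket is $D_{k(i)}(w^1_i)$.
There are three cases.
\begin{itemize}
\item If $w^1_i\ge R/\varepsilon$, the bracket is at most $(1+2\Lambda)\varepsilon w^1_i$, by Lemma~\ref{lem:env}(ii).
\item If the selection is wasteful, the bracket is at most $2\Lambda R/\varepsilon$, and Step~2 bounds the mass of these customers.
\item In the remaining case the bracket is at most $\varepsilon$, and the mass of these customers is at most $|J|\sum_k\lambda_k+d\eta(|J|+1)$.
\end{itemize}
Adding these bounds and using the second identity in \eqref{eq:sum}, we get
\[
\int_J(S-S_0)\,d\tau\le C_1\varepsilon|J|+C_2(\eta|J|+1).
\]
Together with \eqref{eq:step1}, this proves the proposition.
\end{proof}

\end{document}
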